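\documentclass[a4paper]{amsart}
\usepackage[text={5.6in,8.6in},centering]{geometry}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\bH}{\mathbf H}
\newcommand{\bB}{\mathbf B}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bw}{\mathbf w}
\newcommand{\bc}{\mathbf c}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
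\newcommand{\cW}{\mathcal W}
\newcommand{\DS}{\mathbf{DS}}
\newcommand{\Weg}{\mathbf W}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Multi-particle localization with discrete disorder]
{Anderson localization for a multi-particle model\\ with discrete disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove exponential and strong dynamical localization for any fixed number of interacting particles on $\Z^d$, $d\ge1$, in an IID potential that may take only finitely many values. The single-site law has to be regular only down to a fixed positive scale. The results cover the whole spectrum at large disorder, and the lower edge of the spectrum at any disorder. They rest on a new Wegner-type bound, derived from a dimension-free Harnack inequality, which does not depend on the rank of the single-site perturbation.
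\end{abstract}
\maketitle

\section{Introduction. The $N$-particle Hamiltonian with discrete disorder}

\subsection{The model}
We study the random operator
\begin{equation}\label{eq:H}
\bH^{(N)}=-\boldsymbol\Delta+U(\bx)+g\sum_{j=1}^N V_{x_j}
\end{equation}
in $\ell^2(\Z^{Nd})$. Here $\bx=(x_1,\dots,x_N)$ lists the positions of $N$ particles in $\Z^d$, and $-\boldsymbol\Delta\psi(\bx)=\sum_{\by\sim\bx}(\psi(\bx)-\psi(\by))$, the sum being over nearest neighbours. The function $U$ is the interaction, $g>0$ is the disorder amplitude, and the $V_s$, $s\in\Z^d$, are IID.

Localization for \eqref{eq:H} was proved by Chulaevsky and Suhov \cite{CS09} with the Multi-Scale Analysis (MSA), and by Aizenman and Warzel \cite{AW09} with fractional moments. Boutet de Monvel, Chulaevsky, Stollmann and Suhov \cite{BCSS}, whose work is our starting point, treated alloy-type models in $\R^d$. See \cite{KN13,FW15} for stronger decay bounds and for interactions of infinite range. All these proofs need a quantitatively continuous single-site law. An alloy made of finitely many kinds of atoms has a purely atomic law.

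For one particle, atomic laws have been treated in dimension one \cite{CKM87}, near the spectral edge in $\R^d$ \cite{BK05,GK13}, and near the edge on $\Z^d$ \cite{DS20,LZ22,LLZ26}. The work closest to ours is that of Imbrie \cite{Im21}, who proved complete localization of one particle at large disorder when $V_s$ is uniform on $M\gg1$ equally spaced values. In dimension $d\ge2$ these proofs use the fact that changing one variable $V_s$ moves few eigenvalues, or none, across a given energy. When $N\ge2$, however, $V_s$ acts on every configuration with a particle at $s$, so it is a perturbation of infinite rank.

We know of multi-particle results for atomic laws in two situations. One is weak interaction in dimension one \cite{Ek17}. The other is two particles in an alloy whose impurity potentials have power-law tails \cite{Ch17}; there the tails make the law of the total potential smooth. To our knowledge, Theorems \ref{thm:large} and \ref{thm:edge} are the first localization results for interacting particles in an IID finitely valued potential in dimension $d\ge2$.

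\subsection{Basic notation}
The integers $N,d\ge1$ are fixed, and $\bH=\bH^{(n)}$ denotes the operator \eqref{eq:H} for $n\le N$ particles. We use the max-norm $|\cdot|$ on $\Z^d$, and $\|\cdot\|$ is the $\ell^2$-norm. Put $\varPi\bx=\{x_1,\dots,x_n\}$. As in \cite{AW09,KN13}, let $\rho(\bx,\by)$ be the Hausdorff distance between $\varPi\bx$ and $\varPi\by$. It is an integer-valued pseudo-metric, and $\rho(\bx,\by)\le1$ if $\bx\sim\by$. Set
\[
\bB_L(\bx)=\{\by\in\Z^{nd}:\rho(\bx,\by)\le L\},\qquad D=2Nd .
\]
For large $L$ we have $|\bB_{3L}(\bx)|\le L^D$. For $S\subset\Z^d$ we write
\[
\mathrm n_S(\bx)=\#\{j:x_j\in S\},\qquad
\|\psi\|_S^2=\sum_{\bx}\mathrm n_S(\bx)|\psi(\bx)|^2 .
\]

\subsection{Interaction potential}
We take
\[
U(\bx)=\sum_{k=2}^n\ \sum_{i_1<\dots<i_k}\varPhi^{(k)}(x_{i_1},\dots,x_{i_k}),
\]
where $|\varPhi^{(k)}|\le \mathrm u_0$, and $\varPhi^{(k)}(\by)=0$ if $\diam\varPi\by>\mathrm r_0$. The constants $\mathrm u_0,\mathrm r_0<\infty$ are arbitrary. The interaction is \emph{repulsive} if all $\varPhi^{(k)}\ge0$.

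\subsection{External field potential}
The law $\mu$ of $V_s$ is supported in $[0,1]$. Our hypotheses concern its concentration function
\[
Q(\epsilon)=\sup_{y\in\R}\mu([y,y+\epsilon]).
\]
They never require that $Q(\epsilon)\to0$ as $\epsilon\to0$.

\subsection{Main results}
We say that $\bH=\bH^{(N)}$ is \emph{localized in} an interval $I$ if:
\begin{enumerate}[(i)]
\item almost surely its spectrum in $I$ is pure point, and all eigenfunctions with eigenvalues in $I$ decay exponentially;
\item there are $C,c>0$ such that, for all $\bx,\by$,
\[
\EE\sup_{t\in\R}\big|\langle\delta_\bx,\ee^{-\ii t\bH}\mathbf 1_I(\bH)\delta_\by\rangle\big|\le C\ee^{-c\ln^2(1+\rho(\bx,\by))}.
\]
\end{enumerate}
Property (ii) bounds all moments of the position uniformly in time. The constants in the next two theorems may depend on $N,d,\mathrm u_0,\mathrm r_0$, but not on $\mu$.

\begin{theorem}[Large disorder]\label{thm:large}
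Given $a\ge1$ and $b\in(0,1]$, there are $g^*,C^*<\infty$ with the following property. If $g\ge g^*$ and
\[
Q(\epsilon)\le a\epsilon^b\quad\text{for all }\epsilon\ge(\ln g)^{-C^*},
\]
then $\bH^{(N)}$ is localized in $\R$.
\end{theorem}

\begin{theorem}[Lower edge, any disorder]\label{thm:edge}
Let the interaction be repulsive. Given $g>0$ and $a\ge1$, there are $\delta^*,\eta^*\in(0,1)$ with the following property. If
\[
Q(\epsilon)\le a\epsilon\quad\text{for all }\epsilon\ge\delta^*,
\]
then $\bH^{(N)}$ is localized in $[E^0,E^0+\eta^*]$, where $E^0=Ng\min\supp\mu$.
\end{theorem}

In the repulsive case $\bH^{(N)}\ge E^0$, and $[E^0,E^0+4Nd]$ lies in the spectrum almost surely. To get Weyl sequences, place the particles in $N$ distant large cubes on which $V$ is close to $\min\supp\mu$.

\begin{corollary}\label{cor:main}
In {\rm(a)} and {\rm(b)}, let $\mu$ be uniform on $\{0,\frac1{M-1},\frac2{M-1},\dots,1\}$.
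\begin{enumerate}[\rm(a)]
\item $\bH^{(N)}$ is localized in $\R$ whenever $g^*\le g\le\exp(M^{1/C^*})$. For large $M$ this includes the potential $gV_s$ uniform on the integers $0,1,\dots,M-1$.
\item For a repulsive interaction and any $g>0$, $\bH^{(N)}$ is localized near the lower edge of its spectrum once $M$ is large enough.
\item For a repulsive interaction and any $g>0$, localization near the lower edge holds for a weakly open and dense set of laws on $[0,1]$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a) and (b), note that $Q(\epsilon)\le2\epsilon$ when $\epsilon\ge1/M$. For (c), let $\delta_a$ be the number $\delta^*$ that corresponds to the constant $2a$. The condition $Q(\delta_a)<a\delta_a$ is weakly open, and it implies $Q(\epsilon)\le2a\epsilon$ for $\epsilon\ge\delta_a$. The union of these open sets over $a\ge1$ contains every law with a bounded density.
\end{proof}

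\begin{remark}
The theorems do not cover the two-valued Bernoulli law. In contrast with the one-particle result of \cite{Im21}, they do not allow $g\to\infty$ at fixed $M$. They are lattice results: Lemma \ref{lem:cone} has no direct counterpart in $\R^d$.
\end{remark}

\subsection{On the Wegner-type bound}
Define the cone $\cC=\{s\in\Z^d:|s|=s^{(1)}\}$, where $s^{(1)}$ is the first coordinate. For $u\in\Z^d$ and an integer $R\ge1$ put
\[
\cK_R(u)=\{s\in u+\cC:|s-u|\le R+1\},\qquad
\cW_R(u)=\{s\in\cK_R(u):|s-u|\ge R\}.
\]
We call $\cW_R(u)$ the \emph{wall}. The following property replaces the usual Wegner estimate.

\medskip\noindent
$\Weg(\sigma,A)$: Let $n\le N$, $R\ge1$, $\bw\in\Z^{nd}$ and $\varPi\bw\cap\cK_R(u)=\{u\}$. Let $E\in\R$, $\eta\in(0,1]$, $\tau>0$, and fix $V$ outside $\cK_R(u)$. Then, outside an event of conditional probability at most $A\ee^{\sigma R}\eta/\tau$, there is no unit vector $\psi$ with
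\begin{equation}\label{eq:quasi}
\|(\bH-E)\psi\|\le\eta,\qquad\|\psi\|^2_{\cW_R(u)}\le\eta,\qquad|\psi(\bw)|^2\ge\tau .
\end{equation}

An eigenfunction decaying at rate $m$ has weight about $\ee^{-2mR}$ on the wall, so the bound is useful when $\sigma<2m$. To prove it we put an imaginary (absorbing) potential on the whole cone, where it gives an a priori bound on the Green function. We then replace it by the true potential, moving from the tip to the wall. The difficulty is that a layer of the cone has of order $R^{d-1}$ sites, while we can only afford a loss per layer that does not grow with $R$. Lemma \ref{lem:harnack} treats all sites of a layer for the price of one, provided that each site stays absorbing with a small probability. A last-passage estimate shows that these leftover sites hardly slow the process.

\subsection{Distant configurations and MSA estimates}

\begin{definition}
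A configuration $\bx$ is $(E,L,m)$-\emph{nonsingular} (NS) if every function $\psi$ with $(\bH-E)\psi=0$ on $\bB_{L-1}(\bx)$ satisfies
\[
|\psi(\bx)|\le\ee^{-mL}\max_{\bB_L(\bx)}|\psi| .
\]
Otherwise it is $(E,L,m)$-\emph{singular} (S). Two configurations are $L$-\emph{distant} if $\rho(\bx,\by)>12NL$.
\end{definition}

Singularity of $\bx$ depends only on the $V_s$ within distance $L$ of $\varPi\bx$. It is a semialgebraic condition on these variables and $E$, so the events below are measurable.

Given $m>0$ and $\lambda\in(0,1]$, we choose energy intervals $I_1,\dots,I_N$ in one of two ways:
\begin{enumerate}[(A)]
\item $I_n=\R$ for all $n$;
\item the interaction is repulsive and $I_n=(-\infty,E_n]$, where
\[
0<E_1\le1,\qquad E_n=\frac{\lambda E_{n-1}}{16N},\qquad m\le\frac{E_N}{100Nd}.
\]
\end{enumerate}
Starting from an integer $L_0$, set
\[
L_{k+1}=L_k^2,\qquad p_{n,k}=2^k\,30^{N-n+1}D,\qquad
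m_{n,k}=m+\frac{\lambda m}N\big(N-n+2^{-k-1}\big).
\]
Thus $m<m_{n,k}<(1+\lambda)m$. Consider the property

\medskip\noindent
$\DS(n,k)$: For all $L_k$-distant $\bx,\by\in\Z^{nd}$,
\[
\PP\{\exists E\in I_n:\ \bx\text{ and }\by\text{ are }(E,L_k,m_{n,k})\text{-S}\}\le L_k^{-p_{n,k}}.
\]

\begin{theorem}\label{thm:DSloc}
If $L_0$ is large and $\DS(N,k)$ holds for all $k\ge0$, then $\bH^{(N)}$ is localized in $I_N$.
\end{theorem}

\begin{theorem}\label{thm:MSA}
There is $C_0=C_0(N,d,\mathrm r_0)$ with the following property. Assume {\rm(A)} or {\rm(B)}, and assume $\Weg(\sigma,A)$ with $A\ge1$ and
\begin{equation}\label{eq:L0}
\sigma\le(2-\lambda)m,\qquad L_0\ge\big(2+\lambda^{-1}+m^{-1}+\ln A\big)^{C_0}.
\end{equation}
Suppose that, for all $n\le N$ and all $L_0$-distant $\bx,\by\in\Z^{nd}$,
\begin{equation}\label{eq:initial}
\PP\{\exists E\in I_n:\ \bx\text{ and }\by\text{ are }(E,L_0,(1+\lambda)m)\text{\rm-S}\}\le L_0^{-p_{1,0}}.
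\end{equation}
Then $\DS(n,k)$ holds for all $n\le N$ and $k\ge0$.
\end{theorem}

\subsection{Comments on the structure of the paper}
\begin{itemize}
\item Sections \ref{sec:harnack} and \ref{sec:wegner} contain the main new argument, the proof of $\Weg(\sigma,A)$.
\item Section \ref{sec:scheme} checks the hypotheses of Theorem \ref{thm:MSA} in the two regimes, and turns $\Weg(\sigma,A)$ into a two-volume bound.
\item Sections \ref{sec:PI} and \ref{sec:general} prove Theorem \ref{thm:MSA}. The double induction and the separate treatment of partially interactive configurations follow \cite{CS09,BCSS}, which build on \cite{DK89}. Exponents growing with the scale were used in \cite{Ch14}. We give the details because $\Weg(\sigma,A)$ applies only to vectors already known to be small on a wall.
\item Section \ref{sec:app} is an appendix with the standard proof of Theorem \ref{thm:DSloc}.
\end{itemize}

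\section{A dimension-free Harnack inequality}\label{sec:harnack}

For a probability measure $\nu$ on $\R$ define
\[
F_\nu(z)=\int\frac{1+xz}{x-z}\,\nu(dx),\qquad
\kappa(\nu)=\sup_{\im z>0}\frac{1+|F_\nu(z)|^2}{\im F_\nu(z)}\ \ge2 .
\]
Let $\mathrm C_\delta$ be the centred Cauchy law of width $\delta$. Averaging a bounded analytic function on the closed lower half-plane against the translate of $\mathrm C_\delta$ by $v$ gives its value at $v-\ii\delta$. This is the identity behind the Lloyd model \cite{Ll69}. The next lemma is a substitute for it for other laws. Its proof combines the deformation used to define Clark measures \cite{Cl72} with the idea behind the product property of the Kobayashi distance: one analytic disc can move all variables at once.

\begin{lemma}\label{lem:harnack}
Let $G$ be bounded and continuous on $\{\im v\le0\}^J$, holomorphic in the interior, and let $\im G\ge0$. If $\kappa(\nu)<\infty$, then, for every $J\ge1$,
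\[
\int\im G\;d\nu^{\otimes J}\le\kappa(\nu)\,\im G(-\ii,\dots,-\ii).
\]
\end{lemma}

\begin{proof}
Move $\nu$ to the unit circle by $\xi=(x-\ii)/(x+\ii)$, and put $\omega=(z-\ii)/(z+\ii)$. Then
\[
f(\omega):=-\ii F_\nu(z)=\int\frac{\xi+\omega}{\xi-\omega}\,d\nu=1+2\sum_{k\ge1}\omega^k\int\bar\xi^{\,k}\,d\nu .
\]
Write $f=(1+\beta)/(1-\beta)$, so that $\beta(0)=0$, and let $r=\sup|\beta|$. Since $(1+|f|^2)/\re f=2(1+|\beta|^2)/(1-|\beta|^2)$, we have $r<1$ and $(1+r)/(1-r)\le\kappa(\nu)$.

For complex $\zeta$ with $|\zeta|<1/r$, the function $(1+\zeta\beta)/(1-\zeta\beta)$ is bounded, has positive real part and equals $1$ at the origin. It is therefore given by the same integral formula for an absolutely continuous probability measure $\nu_\zeta$. Here $\nu_1=\nu$, and $\nu_0$ is the uniform measure. Comparing Taylor coefficients shows that each moment $\int\bar\xi^{\,k}d\nu_\zeta$, $k\ge0$, is a polynomial in $\zeta$.

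In the variables $(v_j+\ii)/(v_j-\ii)$, which equal $\bar\xi_j$ for real $v_j$, the function $G$ becomes a bounded holomorphic function $\widehat G$ on the polydisc. For $\varrho<1$, its Taylor series shows that $\int\widehat G(\varrho\bar\xi_1,\dots,\varrho\bar\xi_J)\,d\nu_\zeta^{\otimes J}$ is a uniform limit of polynomials in $\zeta$. Letting $\varrho\to1$, with bounded pointwise convergence, we find that
\[
\Gamma(\zeta)=\int\widehat G(\bar\xi_1,\dots,\bar\xi_J)\,d\nu_\zeta^{\otimes J}
\]
is holomorphic for $|\zeta|<1/r$. Moreover $\im\Gamma\ge0$ and $\Gamma(0)=G(-\ii,\dots,-\ii)$. Harnack's inequality in this disc gives $\im\Gamma(1)\le\frac{1+r}{1-r}\im\Gamma(0)$.
\end{proof}

We shall apply the lemma to the measures
\begin{equation}\label{eq:nu}
\nu_{\delta,\theta}=(1-\theta)\,\mu*\mathrm C_\delta+\theta\,\mathrm C_1,\qquad\delta,\theta\in(0,1).
\end{equation}

\begin{lemma}\label{lem:kappa}
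For every $r\in(0,1]$,
\begin{equation}\label{eq:kappa1}
\kappa(\nu_{\delta,\theta})\le\frac{51}{\theta r^2}+\frac{6Q(2r)}\delta .
\end{equation}
If $Q(\epsilon)\le a\epsilon$ for all $\epsilon\ge\delta$, then also
\begin{equation}\label{eq:kappa2}
\kappa(\nu_{\delta,\theta})\le\theta^{-1}\big(6+6a\ln(1/\delta)\big)^2 .
\end{equation}
\end{lemma}

\begin{proof}
We have $F:=F_{\nu_{\delta,\theta}}=(1-\theta)\int F_v\,\mu(dv)+\theta\ii$, where, with $x=v-\ii\delta$,
\[
F_v(z)=\frac{1+xz}{x-z}=-x+\frac{1+x^2}{x-z}.
\]
Thus $\im F\ge\theta$ and
\begin{equation}\label{eq:Fv}
|F_v(z)|\le2+\frac3{\max(|v-\re z|,\delta)} .
\end{equation}
The identity $\frac{F_v-\ii}{F_v+\ii}=\frac{x+\ii}{x-\ii}\cdot\frac{z-\ii}{z+\ii}$ gives
\begin{equation}\label{eq:Fv2}
\frac{1+|F_v|^2}{\im F_v}\le2\,\frac{|x-\ii|^2+|x+\ii|^2}{|x-\ii|^2-|x+\ii|^2}=\frac{1+v^2+\delta^2}\delta\le\frac3\delta .
\end{equation}
Use \eqref{eq:Fv} where $|v-\re z|\ge r$, and \eqref{eq:Fv2} with the Cauchy--Schwarz inequality elsewhere. This yields $|F|\le5/r+(3Q(2r)\delta^{-1}\im F)^{1/2}$, and hence \eqref{eq:kappa1}. Under the second hypothesis,
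\[
\int\frac{\mu(dv)}{\max(|v-\re z|,\delta)}\le\int_\delta^\infty Q(2y)\frac{dy}{y^2}\le1+2a\ln(1/\delta).
\]
So $|F|\le5+6a\ln(1/\delta)$, which gives \eqref{eq:kappa2}.
\end{proof}

\section{The Wegner-type bound}\label{sec:wegner}

Put $\Lambda=(8Nd+2^{N+1}\mathrm u_0+3Ng+2)^2$. Fix $C_d\ge1$ such that
\begin{equation}\label{eq:Cd}
\sum_{s\in\cC}\ee^{-\gamma|s|}\le C_d\gamma^{-d}\qquad(0<\gamma\le1).
\end{equation}
The following theorem needs no regularity of $\mu$.

\begin{theorem}\label{thm:wegner}
Let $t\ge1$ be an integer and $\gamma\in(0,1]$. Set
\[
\delta=\frac1{2\Lambda^t},\qquad\theta=\frac{\gamma^d}{4C_d},\qquad\kappa=\kappa(\nu_{\delta,\theta}).
\]
Then $\Weg(\sigma,A)$ holds with $\sigma=(t^{-1}+2\gamma)\ln(3\kappa)$ and $A=(4+8/g)(3\kappa)^3$.
\end{theorem}

The proof occupies the rest of the section. Fix the data in $\Weg(\sigma,A)$, and write $\cK=\cK_R(u)$, $\cW=\cW_R(u)$ and $\cD=\cK\setminus\cW$. We may assume $|E|\le4Nd+2^N\mathrm u_0+Ng+1$, since otherwise \eqref{eq:quasi} is impossible.

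\subsection{Absorbing potentials}
For $v\in\{\im v\le0\}^{\cK}$, let $\bH(v)$ be $\bH$ with $V_s$ replaced by $v_s$ on $\cK$. Put
\[
\varphi_v=(\bH(v)-E-\ii\eta)^{-1}\delta_\bw,\qquad G(v)=\varphi_v(\bw),\qquad h(v)=\im G(v).
\]
The function $G$ is analytic and $|G|\le1/\eta$. Taking the imaginary part of $\langle\varphi_v,\delta_\bw\rangle$ gives
\begin{equation}\label{eq:ward}
h(v)=\eta\|\varphi_v\|^2+g\sum_{s\in\cK}|\im v_s|\,\|\varphi_v\|_{\{s\}}^2 .
\end{equation}
For $\cA\subset\cD$, let $v^\cA$ equal $-\ii$ on $\cA\cup\cW$ and $V$ on $\cD\setminus\cA$. Set
\[
\Xi(\cA)=\EE\,h(v^\cA),
\]
where the average is over the potential in $\cD$. Since $u\in\cD\cap\varPi\bw$, identity \eqref{eq:ward} gives $h(v^\cD)\ge g|G(v^\cD)|^2\ge g\,h(v^\cD)^2$. Hence
\begin{equation}\label{eq:start}
\Xi(\cD)\le1/g .
\end{equation}
Our aim is to bound $\Xi(\varnothing)$.

The next lemma is a multi-particle form of the familiar cone property of lattice equations; cf.\ \cite{CrS83,Im21,LZ22}. Let $e_1,\dots,e_d$ be the standard basis, and for $S\subset\Z^d$ put
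\[
S^+=S+\big(\{e_1,2e_1\}\cup\{e_1\pm e_i:2\le i\le d\}\big).
\]

\begin{lemma}\label{lem:cone}
If all $|v_s|\le2$ and $S\subset\cD$, then $S^+\subset\cK$ and $\|\varphi_v\|_S^2\le\Lambda\|\varphi_v\|_{S^+}^2$.
\end{lemma}

\begin{proof}
The inclusion is clear. Fix $j$. If $x_j\in S$, let $\bx^+$ be obtained from $\bx$ by moving particle $j$ by $e_1$. Then $\bx^+\ne\bw$, because $x_j+e_1\in\cK\setminus\{u\}$. The equation at $\bx^+$ reads
\[
\varphi_v(\bx)=\big(\bH(v)(\bx^+,\bx^+)-E-\ii\eta\big)\varphi_v(\bx^+)-\sum_{\by\sim\bx^+,\ \by\ne\bx}\varphi_v(\by).
\]
Each configuration on the right is a fixed translate of $\bx$, and its $j$-th particle lies in $S^+$. The triangle inequality gives $\|\mathbf 1_{x_j\in S}\varphi_v\|\le\Lambda^{1/2}\|\mathbf 1_{x_j\in S^+}\varphi_v\|$. Now square and sum over $j$.
\end{proof}

\subsection{Removing the absorption}
Say that $s$ \emph{blocks} $s'$ if $s'-s\in\cC$ and $|s'-s|\ge t$. Let $\cT(\cA)$ be the set of sites of $\cA$ that are not blocked by any site of $\cA$. Using auxiliary randomness, independent of $V$, define sets $\cD=\cA_0\supset\cA_1\supset\cdots$ as follows. To pass from $\cA_k$ to $\cA_{k+1}$, delete each site of $\cT(\cA_k)$ independently with probability $1-\theta$. We write $\mathbf E$ for the auxiliary expectation.

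A blocked site cannot be deleted. Therefore
\begin{equation}\label{eq:invariant}
s\in\cA_k,\quad s'\in\cD,\quad s\text{ blocks }s'\quad\Longrightarrow\quad s'\in\cA_k\setminus\cT(\cA_k).
\end{equation}

\begin{lemma}\label{lem:round}
$\mathbf E\,\Xi(\cA_{k+1})\le3\kappa\,\mathbf E\,\Xi(\cA_k)$.
\end{lemma}

\begin{proof}
Condition on $\cA=\cA_k$, and put $\cT=\cT(\cA)$ and $\cP=(\cA\setminus\cT)\cup\cW$. Define $S_0=\cT$ and $S_{i+1}=S_i^+\setminus\cP\subset\cD$. Any point of $S_t$ is blocked by a point of $\cT$, so it lies in $\cP$ by \eqref{eq:invariant}. Hence $S_t=\varnothing$. Iterating Lemma \ref{lem:cone}, we get
\begin{equation}\label{eq:dominate}
\|\varphi_v\|_\cT^2\le(\Lambda+\dots+\Lambda^t)\|\varphi_v\|_\cP^2\le\delta^{-1}\|\varphi_v\|_\cP^2
\qquad\text{if all }|v_s|\le2 .
\end{equation}

Let $\cT'\subset\cT$ be the deleted set, and put $v=v^{\cA\setminus\cT'}$ and $v'=v-\ii\delta\mathbf 1_{\cT'}$. Both equal $-\ii$ on $\cP$. The matrices $\bH(v)$ and $\bH(v')$ are symmetric, so the resolvent identity, \eqref{eq:dominate} and \eqref{eq:ward} give
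\[
|G(v)-G(v')|=g\delta\Big|\sum_\bx\mathrm n_{\cT'}(\bx)\varphi_v(\bx)\varphi_{v'}(\bx)\Big|
\le g\|\varphi_v\|_\cP\|\varphi_{v'}\|_\cP\le\sqrt{h(v)h(v')} .
\]
Thus $h(v)\le h(v')+\frac12(h(v)+h(v'))$, that is, $h(v)\le3h(v')$.

Now fix $V$ on $\cD\setminus\cA$, and average over $\cT'$ and over $V$ on $\cT$. The variables $v'_s$, $s\in\cT$, are independent. Each equals $V_s-\ii\delta$ with probability $1-\theta$, and $-\ii$ otherwise. By the Cauchy averaging identity, the mean of $h(v')$ is the integral of $h$ over real values of these variables against $\nu_{\delta,\theta}^{\otimes\cT}$. By Lemma \ref{lem:harnack} it is at most $\kappa\,h(v^\cA)$.
\end{proof}

\begin{lemma}\label{lem:time}
Let $k_*=\lfloor R/t+2\gamma R+3\rfloor$. Then $\cA_{k_*}=\varnothing$ with probability at least $1/2$.
\end{lemma}

\begin{proof}
Give each site its own sequence of deletion attempts, and let $Y_s$ be the number of failures before the first success. The $Y_s$ are independent, and $Y_s\ge j$ has probability $\theta^j$. The step $k(s)$ at which $s$ is deleted satisfies
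\[
k(s)=1+Y_s+\max\{k(s'):s'\in\cD\text{ blocks }s\},\qquad\max\varnothing=0 .
\]
Call a sequence of distinct sites $s_1,\dots,s_j\in\cD$ a chain if all $s_{i+1}-s_i\in\cC$. Let $X$ be the largest value of $\sum_iY_{s_i}$ over chains. A chain in which each site blocks the next has at most $R/t+1$ elements. Hence $\max_sk(s)\le R/t+1+X$.

Subsequences of chains are chains. Expanding $\prod_i(1+(2^{Y_{s_i}}-1))$ therefore gives
\[
2^X\le\sum_{\text{chains}}\ \prod_i(2^{Y_{s_i}}-1),
\]
where the empty chain is included. We have $\mathbf E(2^{Y_s}-1)=\theta/(1-2\theta)\le2\theta$. The increments $s_1-u,s_2-s_1,\dots$ lie in $\cC$, and their norms add up to at most $R$. By \eqref{eq:Cd} there are at most $\ee^{\gamma R}(C_d\gamma^{-d})^j$ chains with $j$ elements. So
\[
\mathbf E\,2^X\le\ee^{\gamma R}\sum_{j\ge0}(2\theta C_d\gamma^{-d})^j=2\ee^{\gamma R}.
\]
By Markov's inequality, $X\le2+2\gamma R$ with probability at least $1/2$.
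\end{proof}

\subsection{Proof of Theorem \ref{thm:wegner}}
By \eqref{eq:start} and the last two lemmas,
\begin{equation}\label{eq:Xi}
\Xi(\varnothing)\le2\,\mathbf E\,\Xi(\cA_{k_*})\le2g^{-1}(3\kappa)^{k_*}.
\end{equation}
Let $v=v^\varnothing$, and let $\psi$ satisfy \eqref{eq:quasi}. The operator $\bH(v)-\bH$ is a potential bounded in modulus by $\sqrt2\,g\,\mathrm n_\cW$. Hence
\[
|\psi(\bw)|=\Big|\sum_\bx\varphi_v(\bx)\big((\bH(v)-E-\ii\eta)\psi\big)(\bx)\Big|
\le2\eta\|\varphi_v\|+g\sqrt{2\eta}\,\|\varphi_v\|_\cW .
\]
By the Cauchy--Schwarz inequality and \eqref{eq:ward}, $\tau\le(4+2g)\eta\,h(v)$. Markov's inequality and \eqref{eq:Xi} finish the proof.\qed

\section{The $N$-particle MSA induction scheme}\label{sec:scheme}

\subsection{The initial step}
We first deduce the main results from Theorems \ref{thm:DSloc}, \ref{thm:MSA} and \ref{thm:wegner}. Write $p=p_{1,0}$.

\begin{proof}[Proof of Theorem \ref{thm:large}]
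Use option (A). For large $g$ put
\[
L_0=\lceil(\ln g)^{2C_0}\rceil,\qquad\vartheta=L_0^{-(p+2D+1)/b},\qquad
\lambda=\frac1{\ln g},\qquad(1+\lambda)m=\ln\frac{g\vartheta}{2Nd}.
\]
Choose $C^*$ so that $\vartheta^{3/b}\ge(\ln g)^{-C^*}$ for all large $g$. Below, $C$ is independent of $g$ and $\mu$.

Suppose that all diagonal entries of $\bH$ in $\bB_{L_0}(\bx)$ are at distance at least $g\vartheta$ from $E$. Iterating the equation $L_0$ times shows that $\bx$ is $(E,L_0,(1+\lambda)m)$-NS. So if $L_0$-distant $\bx,\by$ are both singular, there are $\bx'\in\bB_{L_0}(\bx)$ and $\by'\in\bB_{L_0}(\by)$ whose diagonal entries differ by less than $2g\vartheta$. Some site is occupied in exactly one of $\bx'$ and $\by'$. Conditioning on all other sites, we bound the probability in \eqref{eq:initial} by $L_0^{2D}Q(4\vartheta)\le4aL_0^{-p-1}\le L_0^{-p}$.

Apply Theorem \ref{thm:wegner} with $t=1$ and $\gamma=1/\ln g$. We have $\delta^{-1}\le Cg^2$ and $Q(2g^{-1/2})\le Q(\vartheta^{3/b})\le a\vartheta^3$. So \eqref{eq:kappa1} with $r=g^{-1/2}$ gives $\kappa\le Cg^2\vartheta^3$. Consequently
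\[
\sigma\le\ln(g^2\vartheta^3)+C,\qquad\text{while}\qquad(2-\lambda)m\ge\ln(g^2\vartheta^2)-C .
\]
Also $\ln A\le7\ln g$. Since $\vartheta\to0$ as $g\to\infty$, both inequalities in \eqref{eq:L0} hold for large $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:edge}]
Shift $\mu$ so that $E^0=0$. Use option (B) with $L_0$ large and
\[
\lambda=1,\qquad E_1=(\ln L_0)^{-5},\qquad m=(\ln L_0)^{-6},\qquad\eta^*=E_N .
\]
Below, $C,c>0$ are independent of $L_0$ and $\mu$. Apply Theorem \ref{thm:wegner} with $t=\lceil\ln^7L_0\rceil$ and $\gamma=1/t$, and let $\delta^*=1/(2\Lambda^t)$. By \eqref{eq:kappa2}, $\kappa\le Ct^{d+2}$. So $\sigma\le Ct^{-1}\ln t$ and $\ln A\le C\ln t$, and \eqref{eq:L0} holds for large $L_0$.

It remains to check \eqref{eq:initial}, which is a Lifshits-tail argument. Call $s$ high if $V_s>1/(2a)$. This has probability at least $1/2$ once $\delta^*\le1/(2a)$. Tile $\Z^d$ by cubes of side $j=\lceil\ln^2L_0\rceil$. By Hoeffding's inequality, outside an event of probability $L_0^D\ee^{-j^d/8}\le L_0^{-p}$, at least a quarter of the sites are high in each cube that meets the $L_0$-neighbourhood of $\varPi\bx$. On such a cube the Poincar\'e inequality gives
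\[
\|f\|\le2\|\mathbf 1_{\rm high}f\|+3j\|\nabla f\| .
\]
Apply this in the variable $x_1$ and drop the remaining nonnegative terms of $\bH$. We find that the restriction of $\bH$ to $\bB_{L_0-1}(\bx)$ is bounded below by $cj^{-2}$.

Every $E\le E_1$ is thus at distance at least $\Delta=cj^{-2}/2$ from the spectrum of this restriction. The Combes--Thomas estimate \cite[Chapter 11]{Ki08} bounds its Green function at $(\bx,\bx')$ by $2\Delta^{-1}\exp(-\Delta|\bx-\bx'|_1/(12Nd))$. Every $\bx'$ adjacent to the complement of $\bB_{L_0-1}(\bx)$ has $|\bx-\bx'|_1\ge L_0-1$. Hence $\bx$ is $(E,L_0,2m)$-NS for all $E\le E_1$.
\end{proof}

\subsection{Conventions for the inductive step}
From here to the end of Section \ref{sec:general} we assume the hypotheses of Theorem \ref{thm:MSA}. Write
\begin{gather*}
\ell=L_k,\qquad L=L_{k+1}=\ell^2,\qquad\ell'=12N\ell,\qquad K=20N,\\
q=\lfloor L^{2^{-K}/100}\rfloor,\qquad\varepsilon=q^{-1/2},\qquad\eta=\exp(-mL^{3/4}).
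\end{gather*}
By \eqref{eq:L0}, each fixed positive power of $L$ dominates any fixed polynomial in $\lambda^{-1}$, $m^{-1}$, $\ln A$ and $\ln L$, provided that $C_0$ is large. We use this without further mention. Since $2^{k+1}\le\ln L$, it gives in particular
\begin{equation}\label{eq:small}
m_{n,k+1}\le(1-2\varepsilon)m_{n,k},\qquad\ee^{-\sqrt L}\le L^{-6p_{n,k+1}} .
\end{equation}

We need two elementary facts. First, if $|\psi(\by)|\le\ee^{-m'\ell}\max_{\bB_\ell(\by)}|\psi|$ for all $\by\in\bB_{r-\ell}(\bx)$, then $\lfloor r/\ell\rfloor$ iterations give
\begin{equation}\label{eq:iterate}
|\psi(\bx)|\le\ee^{-m'(r-\ell)}\max_{\bB_r(\bx)}|\psi| .
\end{equation}
The second is a pigeonhole statement.
\begin{enumerate}[{\bf(G)}]
\item Given at most $2^K$ real numbers and $\alpha\in\{0.6,0.8\}$, there is an integer $r$ such that $(r/q,rq)\subset(L^\alpha,L^{\alpha+0.1})$ and $(r/q,rq)$ contains none of these numbers.
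\end{enumerate}
Indeed, one of the values $r=\lceil L^\alpha\rceil q^{2i+1}$, $0\le i\le2^K$, will do.

\subsection{Resonant configurations}
For $\Sigma\subset\Z^d$ put $\mathrm d_\Sigma(\by)=\max_j\dist(y_j,\Sigma)$. This function is $1$-Lipschitz with respect to $\rho$.

\begin{definition}
A configuration $\bx$ is $E$-\emph{resonant} if there are a function $\psi$, a number $m'\in[m,2m]$ and a nonempty set $\Sigma\subset\Z^d$ with $|\Sigma|\le K$ such that:
\begin{enumerate}[(R1)]
\item $(\bH-E)\psi=0$ on $\bB_{L-1}(\bx)$, and $|\psi(\bx)|>\ee^{-(1-2\varepsilon)m'L}\max_{\bB_L(\bx)}|\psi|$;
\item $|\psi(\by)|\le\ee^{-m'\ell}\max_{\bB_\ell(\by)}|\psi|$ for all $\by\in\bB_{L-\ell}(\bx)$ with $\mathrm d_\Sigma(\by)>\ell'$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:extract}
If $\bx$ is $E$-resonant, there is a unit vector $\phi$ supported in $\bB_L(\bx)$ such that $\|(\bH-E)\phi\|\le\eta$ and
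\begin{equation}\label{eq:phi}
|\phi(\by)|\le\max\big\{\eta,\ \ee^{-m(\mathrm d_\Sigma(\by)-2\ell')}\big\}\qquad\text{for all }\by .
\end{equation}
\end{lemma}

\begin{proof}
Let $\bc$ maximize $|\psi(\by)|\ee^{-(1-\varepsilon)m'\rho(\bx,\by)}$ over $\bB_L(\bx)$, and normalize so that $\psi(\bc)=1$. By (R1) and the triangle inequality,
\begin{equation}\label{eq:growth}
\rho(\bx,\bc)\le(1-\varepsilon)L,\qquad|\psi(\by)|\le\ee^{(1-\varepsilon)m'\rho(\bc,\by)}\quad\text{on }\bB_L(\bx).
\end{equation}
If $\mathrm d_\Sigma(\by)\le\ell'$, then $\rho(\bc,\by)$ is within $\ell'$ of the Hausdorff distance from $\varPi\bc$ to some nonempty subset of $\Sigma$. Apply (G) to these distances with $\alpha=0.8$. For the resulting $r$, the inequality in (R2) holds throughout the annulus $2r/q\le\rho(\bc,\cdot)\le rq/2$.

Start from any $\by$ with $r/2\le\rho(\bc,\by)\le2r$, and iterate (R2) until the maximizing point leaves the annulus. If it never does, then $\psi(\by)=0$. If it leaves on the inner side, \eqref{eq:growth} gives $|\psi(\by)|\le\ee^{-m'(r/2-4r/q)}$. If it leaves on the outer side, at distance $r'>rq/2$ from $\bc$, then
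\[
|\psi(\by)|\le\ee^{-m'(r'-2r)+(1-\varepsilon)m'r'}\le\ee^{-m'r(\sqrt q/2-2)} .
\]
In all cases $|\psi(\by)|\le\ee^{-mr/3}$.

Let $\phi$ be the normalization of $\psi\mathbf 1_{\bB_r(\bc)}$, a vector of norm at least $1$. The error $(\bH-E)\phi$ involves only values of $\psi$ at distance $r$ or $r+1$ from $\bc$. Its norm is therefore at most $2NdL^D\ee^{-mr/3}\le\eta$.

If $\rho(\bc,\by)\ge r/2$, then $|\phi(\by)|\le\eta$. If $\rho(\bc,\by)<r/2$ and $\mathrm d_\Sigma(\by)>2\ell'$, apply \eqref{eq:iterate} at $\by$ with radius $\min\{\mathrm d_\Sigma(\by)-\ell',r/2\}$; this ball lies in $\bB_r(\bc)$. In the remaining case \eqref{eq:phi} is trivial.
\end{proof}

\begin{lemma}[Two-volume bound]\label{lem:two}
Let $\bx,\by$ be $L$-distant. Outside an event of probability at most $\ee^{-\sqrt L}$, there are no $E,E'$ with $|E-E'|\le2\eta$ such that $\bx$ is $E$-resonant and $\by$ is $E'$-resonant.
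\end{lemma}

\begin{proof}
Exchanging $\bx$ and $\by$ if necessary, we may assume that $\dist(x_i,\varPi\by)>12NL$ for some $i$. Condition on the potential in the $L$-neighbourhood of $\varPi\by$. This fixes the eigenvalues of the restriction of $\bH$ to $\bB_L(\by)$, of which there are at most $L^D$.

Suppose that $E,E'$ exist. By Lemma \ref{lem:extract} applied to $\by$, one of these eigenvalues, say $\widehat E$, is within $\eta$ of $E'$. Let $\phi$ and $\Sigma$ be given by the same lemma for $\bx$. Then $\|(\bH-\widehat E)\phi\|\le4\eta$, and $|\phi(\bw)|^2\ge L^{-D}$ for some $\bw\in\bB_L(\bx)$.

Choose $u\in\varPi\bw$ within distance $L$ of $x_i$. As long as $\cK_{\lfloor L^{0.7}\rfloor}(u)$ contains another point of $\varPi\bw$, replace $u$ by that point. The first coordinate increases each time, so this stops after at most $N$ steps. The final cone meets $\varPi\bw$ only at $u$. It lies within distance $3L$ of $x_i$, so it avoids the sites on which we conditioned.

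Apply (G) with $\alpha=0.6$ to the numbers $|u-s|$, $s\in\Sigma$, and call the resulting integer $R$. Any configuration with a particle in $\cW_R(u)$ has $\mathrm d_\Sigma\ge R-R/q$. By \eqref{eq:phi},
\[
\|\phi\|^2_{\cW_R(u)}\le NL^D\max\big\{\eta^2,\ \ee^{-2m(R-R/q-2\ell')}\big\}\le\eta_R:=\ee^{-(2-\lambda/2)mR}.
\]
Also $4\eta\le\eta_R$. For fixed $\widehat E,\bw,u,R$, property $\Weg(\sigma,A)$ and \eqref{eq:L0} bound the probability that such a $\phi$ exists by $AL^D\ee^{-\lambda mR/2}$. There are at most $NL^{2D+1}$ choices of these data, and $R\ge L^{0.6}$. The union bound completes the proof.
\end{proof}

\section{Distant pairs of partially interactive configurations}\label{sec:PI}

A configuration is \emph{partially interactive} (PI) at scale $L_j$ if its particles split into two nonempty groups at distance greater than $10L_j$ from each other. Otherwise it is \emph{fully interactive} (FI), and then $\diam\varPi\bx\le10(N-1)L_j$.

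Let $\bx=(\bx',\bx'')\in\Z^{nd}$ be PI at scale $L$, where $\bx',\bx''$ are the two groups. Put
\[
\bB'=\bB_{3L}(\bx'),\qquad\bB''=\bB_{3L}(\bx''),\qquad m'=m_{n-1,k}.
\]
Let $H',H''$ be the restrictions of the two subsystem Hamiltonians to $\bB',\bB''$. The separation of the groups has three consequences:
\begin{itemize}
\item the restriction of $\bH$ to $\bB'\times\bB''$ is $H=H'\otimes1+1\otimes H''$;
\item $\rho(\bx,\by)=\max\{\rho(\bx',\by'),\rho(\bx'',\by'')\}$ for $\by\in\bB'\times\bB''$;
\item no point of $\bB_L(\bx)\setminus(\bB'\times\bB'')$ has a neighbour in $\bB'\times\bB''$.
\end{itemize}
We extend functions on $\bB'\times\bB''$ by zero. On such functions $\bH$ and $H$ then agree at all points of $\bB_L(\bx)$.

Call $\bx$ \emph{tunneling} if, for some $E\in I_{n-1}$, one of $\bB',\bB''$ contains two $\ell$-distant $(E,\ell,m')$-S configurations.

\begin{lemma}\label{lem:PI}
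Let $E\in I_n$. Suppose that $\bx$ is not tunneling, and that it is not $\widetilde E$-resonant for any $\widetilde E$ with $|\widetilde E-E|\le\eta$. Then $\bx$ is $(E,L,m_{n,k+1})$-{\rm NS}.
\end{lemma}

\begin{proof}
\emph{Step 1: eigenfunctions of the subsystems.}
Fix real orthonormal eigenbases of $H'$ and $H''$. Let $\chi'$ be a basis vector with eigenvalue $E'\in I_{n-1}$. All $(E',\ell,m')$-S points of $\bB'$ lie within distance $\ell'$ of a single point $\bc'$. For $\by'\in\bB_L(\bx')$, inequality \eqref{eq:iterate} gives
\[
|\chi'(\by')|\le\exp\big(-m'(\min\{\rho(\by',\bc')-\ell',2L\}-\ell)\big).
\]
Together with $|\chi'|\le1$ and the triangle inequality, this yields
\begin{equation}\label{eq:chi}
|\chi'(\bx')\chi'(\by')|\le\ee^{-m'(L-3\ell')}\qquad\text{if }\rho(\bx',\by')\in\{L-1,L\}.
\end{equation}
The same holds for $H''$.

Suppose that $\chi=\chi'\otimes\chi''$ has eigenvalue $E'+E''$ within $\eta$ of $E$. Then $E',E''\in I_{n-1}$; in case (B) this follows from $H',H''\ge0$ and $E_n+\eta\le E_{n-1}$. Take $\Sigma=\varPi\bc'\cup\varPi\bc''$. If $\by\in\bB'\times\bB''$ and $\mathrm d_\Sigma(\by)>\ell'$, then one of $\by',\by''$ is NS at the corresponding eigenvalue. So $\chi$ satisfies (R2). As $\bx$ is not $(E'+E'')$-resonant, the inequality in (R1) must fail, and hence
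\begin{equation}\label{eq:window}
|\chi(\bx)|\le\ee^{-(1-2\varepsilon)m'L}.
\end{equation}

\emph{Step 2: an approximate Green function.}
Let $f(y)=y^{-1}\mathbf 1_{|y|>\eta}$ and $\varphi=f(H-E)\delta_\bx$. Then $(H-E)\varphi=\delta_\bx-\pi$, where $\pi=\mathbf 1_{|H-E|\le\eta}\delta_\bx$. By \eqref{eq:window}, $|\pi|\le L^D\ee^{-(1-2\varepsilon)m'L}$. We claim that
\begin{equation}\label{eq:param}
|\varphi(\by)|\le\exp\big(-(m'-\tfrac{\lambda m}{2N})L\big)\qquad\text{if }\rho(\bx,\by)\in\{L-1,L\}.
\end{equation}
We may assume that $\by\in\bB'\times\bB''$ and, by symmetry, that $\rho(\bx',\by')\in\{L-1,L\}$. Expanding in the eigenbasis of $H''$,
\[
\varphi(\by)=\sum_{\chi''}\chi''(\bx'')\chi''(\by'')\,f(H'-e)(\bx',\by'),\qquad e=E-E''.
\]
In case (A), \eqref{eq:chi} bounds this by $\eta^{-1}L^{2D}\ee^{-m'(L-3\ell')}$, which gives \eqref{eq:param}.

In case (B) we have $e\le E_n$. Put $T=2m'L/E_{n-1}$, so that $T\le L/(25Nd)$ and $TE_n\le\lambda mL/(4N)$. Let $f_0(y)=\int_0^T\ee^{-sy}ds$. We split $f(H'-e)$ into three parts.

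The first part is $f_0(H'-e)$. All potentials are nonnegative, so by the Feynman--Kac formula $\ee^{-sH'}(\bx',\by')$ is at most the probability that a Poisson variable of mean $2Nds$ is at least $L-1$. For $s\le T$ this is at most $\ee^{4NdT-L+1}\le\ee^{-m'L}$. So this part contributes at most $T\ee^{TE_n}\ee^{-m'L}$.

The second part is $(f-f_0)(H'-e)\mathbf 1_{H'>E_{n-1}}$. Here the argument $y$ is at least $E_{n-1}/2>\eta$, and $(f-f_0)(y)=\ee^{-Ty}/y$. So the norm of this part is at most $\eta^{-1}\ee^{-m'L}$.

The third part is $(f-f_0)(H'-e)\mathbf 1_{H'\le E_{n-1}}$. By \eqref{eq:chi} it contributes at most $(\eta^{-1}+T\ee^{TE_n})L^D\ee^{-m'(L-3\ell')}$. Adding the three bounds and summing over $\chi''$ proves \eqref{eq:param}.

\emph{Step 3: conclusion.}
Let $(\bH-E)\psi=0$ on $\bB_{L-1}(\bx)$ and $|\psi|\le1$ on $\bB_L(\bx)$. Green's formula for $\psi$ and $\varphi$ on $\bB_{L-1}(\bx)$ gives
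\[
|\psi(\bx)|\le L^D\max|\pi|+4NdL^D\max_{\rho(\bx,\by)\in\{L-1,L\}}|\varphi(\by)|\le\ee^{-(m'-\lambda m/N)L}.
\]
Finally, $m'-\lambda m/N\ge m_{n,k+1}$.
\end{proof}

\begin{theorem}\label{thm:PI}
Let $2\le n\le N$, and assume $\DS(n',k)$ for all $n'<n$ and all $k$. If $\bx,\by\in\Z^{nd}$ are $L_j$-distant and PI at scale $L_j$, where $j\ge0$, then
\[
\PP\{\exists E\in I_n:\ \bx\text{ and }\by\text{ are }(E,L_j,m_{n,j})\text{\rm-S}\}\le L_j^{-5p_{n,j}} .
\]
\end{theorem}

\begin{proof}
For $j=0$ this follows from \eqref{eq:initial}, since $p_{1,0}\ge30p_{n,0}$. Let $j=k+1$. The probability that $\bx$ or $\by$ is tunneling is at most
\[
4L^{2D}\ell^{-p_{n-1,k}}=4L^{2D-7.5p_{n,k+1}}.
\]
Suppose that neither is tunneling and both are singular at $E$. By Lemma \ref{lem:PI}, each is resonant at some energy within $\eta$ of $E$. Now apply Lemma \ref{lem:two} and \eqref{eq:small}.
\end{proof}

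\section{Arbitrary distant pairs. Proof of Theorem \ref{thm:MSA}}\label{sec:general}

We use induction on $n$ and, for fixed $n$, on $k$. Property $\DS(n,0)$ follows from \eqref{eq:initial}. Assume $\DS(n,k)$, as well as $\DS(n',j)$ for all $n'<n$ and all $j$. Put $p=p_{n,k}$, so that $p\ge30D$ and $L^{-p_{n,k+1}}=\ell^{-4p}$.

Call $\bx\in\Z^{nd}$ \emph{crowded} if, for some $E\in I_n$, the $(E,\ell,m_{n,k})$-S points of $\bB_L(\bx)$ include two $\ell$-distant PI points or twenty pairwise $\ell$-distant FI points. Here PI and FI refer to the scale $\ell$. For $n=1$ there are no PI points.

If two FI points are $\ell$-distant, their projections are more than $2\ell$ apart. So twenty such points form ten pairs whose double-singularity events are independent. By Theorem \ref{thm:PI} and $\DS(n,k)$,
\[
\PP\{\bx\text{ is crowded}\}\le L^{2D}\ell^{-5p}+L^{20D}\ell^{-10p}\le\tfrac14\ell^{-4p}.
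\]

Suppose that $\bx$ is not crowded and is $(E,L,m_{n,k+1})$-S for some $E\in I_n$. A maximal family of pairwise $\ell$-distant $(E,\ell,m_{n,k})$-S points of $\bB_L(\bx)$ has at most twenty members. Let $\Sigma$ be the union of their projections, or any one-point set if the family is empty. Then $|\Sigma|\le K$, and each $\by\in\bB_L(\bx)$ with $\mathrm d_\Sigma(\by)>\ell'$ is $(E,\ell,m_{n,k})$-NS. The solution that witnesses the singularity of $\bx$ therefore satisfies (R2) with $m'=m_{n,k}$. By \eqref{eq:small} it also satisfies (R1). So $\bx$ is $E$-resonant.

For any $L$-distant pair, Lemma \ref{lem:two} now bounds the probability in $\DS(n,k+1)$ by
\[
\tfrac12\ell^{-4p}+\ee^{-\sqrt L}\le L^{-p_{n,k+1}} .
\]
This completes the induction.\qed

\section{Appendix. Proof of Theorem \ref{thm:DSloc}}\label{sec:app}

The spectral part is the argument of \cite{DK89}. Spectrally almost every energy admits a nonzero polynomially bounded solution of $\bH\psi=E\psi$ \cite[Chapter 7]{Ki08}. So it suffices to show that almost surely all such solutions with $E\in I_N$ decay exponentially.

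The series $\sum_kL_{k+2}^DL_k^{-p_{N,k}}$ converges. By the Borel--Cantelli lemma, the following holds almost surely for every $\bx$ and all large $k$: if $E\in I_N$ and $\bx$ is $(E,L_k,m)$-S, then every point of $\bB_{2L_{k+2}}(\bx)$ that is $L_k$-distant from $\bx$ is $(E,L_k,m)$-NS.

Choose $\bx$ with $\psi(\bx)\ne0$. Since $\psi$ is polynomially bounded, $\bx$ is $(E,L_k,m)$-S for all large $k$. Let $r=\rho(\bx,\by)\in[L_{k+1},L_{k+2}]$. Apply \eqref{eq:iterate} at $\by$, with $\ell=L_k\le\sqrt r$ and radius $r-12NL_k$. This gives $|\psi(\by)|\le\ee^{-mr+O(\sqrt r)}$. Since $r\ge\max_j|y_j|-\max_j|x_j|$, property (i) follows.

For (ii) we may assume that $\rho(\bx,\by)>12NL_0$. Let $k$ be the largest index for which $\bx,\by$ are $L_k$-distant, so that $L_k^2\ge\rho(\bx,\by)/(12N)$. Let $\{\psi_i\}$ be an orthonormal eigenbasis of the range of $\mathbf 1_{I_N}(\bH)$. The supremum in (ii) is at most $Z=\sum_i|\psi_i(\bx)\psi_i(\by)|\le1$. Outside the event in $\DS(N,k)$, one of $\bx,\by$ is NS at each eigenvalue in $I_N$. The Cauchy--Schwarz and Bessel inequalities then give $Z\le2L_k^D\ee^{-mL_k}$. Therefore
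\[
\EE Z\le2L_k^D\ee^{-mL_k}+\exp\Big(-p_{N,0}\,\frac{\ln^2L_k}{\ln L_0}\Big),
\]
which proves (ii).\qed

\end{document}
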